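\documentclass{scrartcl}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{booktabs}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{Tight bounds for robust search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study search in a sorted array when up to $k$ query outcomes are wrong but equality is always reported correctly, a model considered by Disser and Kratsch.
For all $q>2k$, the largest array that can be searched with $q$ queries has size
\[
\Theta\Bigl(\min\Bigl\{q,\frac{q^2}{(q-2k)^2}\Bigr\}\cdot 2^q\Big/\sum_{i\le k}\binom qi\Bigr).
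\]
This fixes the query complexity for $n$ entries up to an additive constant when $k=\Oh(\log n)$, and gives $2k+(2+o(1))\sqrt{k\ln(n/k)}$ when $\log n\ll k\ll n$.
If $k$ is unknown, a query bound $f(k)\ge(2+\varepsilon)k$ is achievable, up to an additive constant, exactly when it satisfies a Kraft-type inequality.
\end{abstract}


\section{Introduction}

Suppose that a friend lives in one of $n$ houses along a road.
You may ring at any door, and whoever opens will point you up or down the road.
If everybody is reliable, about $\log n$ doors will do.
Some residents point the wrong way, though, and you cannot tell which.
You will certainly recognize your friend, so each door that you try is ruled out for good.
How many doors must you try if $k$ residents mislead you?
How much does it help that each attempt rules out a house?
What do you lose by not knowing $k$?

Formally, we search a sorted array of length $n$ for an element $e$ by three-way comparisons, of which at most $k$ are lies.
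The outcome `$=$' occurs exactly at the position of $e$.
Disser and Kratsch~\cite{DK} showed that, for every $c\ge1$, one can find $e$ with $(1+\frac1c)\log n+(2c+2)k$ queries \emph{obliviously}, that is, without knowing $k$.
They also ruled out $\log n+ck$ queries for algorithms that follow the binary search tree, and asked about closing the gaps and about randomization.
Better coefficients follow from later work of Dereniowski, Tiegel, Uzna\'nski, and Wolleb-Graf~\cite{DTUW}.
We address the two questions behind these bounds:
\emph{How large an array can be searched with $q$ queries and $k$ lies?}
\emph{Which functions of $k$ can an oblivious algorithm guarantee?}

Table~\ref{tab:results} lists our answers. They fall into two groups, and no lower bound restricts the order of the queries.
Both groups use the quantities
\[
p(q,k)=2^{-q}\sum_{i\le k}\binom qi
\qquad\text{and}\qquad
h(q,k)=\min\Bigl\{\sqrt q,\ \frac{q}{q-2k}\Bigr\}.
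\]

The first group concerns known $k$.
Let $N(q,k)$ be the largest array length for which $q$ queries suffice, and let $Q(n,k)$ be the least number of queries that suffices for length $n$.
It is easy to see that $N(q,k)=q$ for $q\le 2k$.
For all other parameters we prove
\begin{equation}\label{eq:main}
N(q,k)=\Theta\bigl(h(q,k)^2/p(q,k)\bigr),
\end{equation}
with absolute constants.
The classical limit for yes/no questions is $1/p(q,k)$.
Ruling out one index per query is therefore worth a factor $\Theta(h^2)$, which ranges from a constant to $\Theta(q)$.
Against lies, randomized algorithms with constant success probability gain at most another constant factor.

The second group concerns oblivious algorithms.
Let $f$ be nondecreasing with $f(k)\ge(2+\varepsilon)k$.
We show that $f(k)$ queries can be guaranteed for all $k$ at once, up to an additive constant, if and only if
\begin{equation}\label{eq:kraft}
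n\sum_{k\ge0}p(f(k),k)=\Oh_\varepsilon(1).
\end{equation}
This settles the trade-off of Disser and Kratsch up to an additive constant for every fixed $c$.
It also shows that obliviousness has a price: knowing only that $k\le K$ costs $\log K\pm\Oh(1)$ extra queries, for $K\le\log n/\log\log n$.

Two gaps remain.
For $k\gg\log n$, a constant factor in~\eqref{eq:main} corresponds to more than a constant number of queries.
For functions $f$ that come close to $2k$, we determine the largest searchable length in general only up to a factor $\Oh(\log^2n)$.

\begin{table}[t]
\caption{Earlier upper bounds and our results. Here $V(n,k)=\min\{q:np(q,k)\le1\}$, and $\theta\in(1,2)$ solves $\theta+\theta^{1-\beta}=2$. ($^*$: tight up to the stated error.)}
\label{tab:results}
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
setting & implied by~\cite{DTUW} & this paper & \\
\midrule
\multicolumn{4}{@{}l}{\textbf{Section~\ref{sec:known}} -- known number of lies}\\
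all $q>2k$ & $N=\Omega\bigl(h/(p\sqrt{k+1})\bigr)$ & $N=\Theta(h^2/p)$\,$^*$ & Th.~\ref{thm:ub},~\ref{thm:lb}\\
$k=\Oh(\log n)$ & $V(n,k)+\Oh(\log(k+2))$ & $V(n,k)\pm\Oh(1)$\,$^*$ & Co.~\ref{cor:known}\\
$\log n\ll k\ll n$ & $2k+(2+o(1))\sqrt{k\ln n}$ & $2k+(2+o(1))\sqrt{k\ln(n/k)}$\,$^*$ & Co.~\ref{cor:known}\\
\midrule
\multicolumn{4}{@{}l}{\textbf{Section~\ref{sec:oblivious}} -- unknown number of lies}\\
$f(k)\ge(2+\varepsilon)k$ & linear $f$ & $f(k)\pm\Oh(1)$ iff \eqref{eq:kraft}\,$^*$ & Th.~\ref{thm:kraftub},~\ref{thm:kraftlb}\\
slope $\beta>2$ & $\log_\theta n+\beta k+\Oh(1)$ & $\log_\theta n+\beta k\pm\Oh(1)$\,$^*$ & Co.~\ref{cor:linear}\\
slope $2$ & -- & $\Theta(\sqrt n)+2k$\,$^*$ & Co.~\ref{cor:linear}\\
all $k$ at once & -- & $Q(\Oh(n\log^2n),k)$ & Th.~\ref{thm:universal}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

Search with lies is known as the R\'enyi--Ulam game; see Pelc~\cite{Pelc} for a survey.
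For yes/no questions, Berlekamp's volume bound~\cite{Berlekamp} requires $np(q,k)\le1$.
Spencer~\cite{Spencer} showed that arbitrary questions essentially attain it for fixed $k$.
For two-way comparisons, Rivest et al.~\cite{RMKWS} showed that $np(q-k,k)\le1$ suffices.
They give each candidate a binomial weight and choose comparisons that balance these weights.
Our algorithm builds on this idea, and our upper bounds for $k=\Oh(\log n)$ and in Theorem~\ref{thm:kraftub} are direct adaptations of it.
The factor $h^2$ and the matching lower bounds need further arguments.
In particular, the volume bound fails in our model, since one sequence of outcomes can dispose of $q$ candidates. Plain counting gives only $np(q,k)\le q$.

The closest earlier result is that of Dereniowski et al.~\cite{DTUW}, who search graphs using multiplicative weights and allow equality to be misreported as well.
For every $\Gamma>1$ they need at most $(\log n+k\log\Gamma)/\log\frac{2\Gamma}{\Gamma+1}$ queries, and on a path with truthful equality their rule can be run obliviously.
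With the best $\Gamma$ it handles lengths up to about $2^{q(1-H(k/q))}$, where $H$ is the binary entropy.
By~\eqref{eq:entropy} below, the optimum is larger by a factor $\Theta(h\sqrt{k+1})$.
The upper bound for slopes $\beta>2$ in Table~\ref{tab:results} is theirs, and we show that it is tight.

Dagan et al.~\cite{DFKM} treat targets drawn from a known distribution and also adapt to the actual number of lies, with error terms that grow with $k$.
With faulty working memory, $\Theta(\log n+k)$ queries are needed and suffice~\cite{Brodal,FGI}.
For independent random errors we refer to~\cite{Horstein,BZ,DLU}.

Two of our tools come from elsewhere.
Our algorithm uses chaining, as in the prediction algorithms of Cesa-Bianchi and Lugosi~\cite{CL} and of Gaillard and Gerchinovitz~\cite{GG}, together with online gradient descent~\cite{Zinkevich}.
The lower bound for oblivious search uses a contraction argument of the kind that appears in analyses of probabilistic bisection~\cite{BZ,WFH}.


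\section{Preliminaries}

We assume that $e$ is in the array.
The search ends when $\pos(e)$ is queried, and this last query is counted.
Algorithms are deterministic unless stated otherwise, $\log$ has base $2$, and $y_+=\max\{y,0\}$.

\emph{Time} $t$ is the moment after $t$ queries.
The query made at time $t$ is $i_t$.
If it misses $e$, we write its outcome as a sign $\sigma_t$, where $+1$ claims $\pos(e)>i_t$ and $-1$ claims $\pos(e)<i_t$.
An index is \emph{open} as long as it has not been queried.
The \emph{pattern} of an open index $x$ at time $t$ is the sequence of signs $\sigma_{t'}\sgn(x-i_{t'})$ for $t'<t$.
Its entries $-1$ mark the lies that have been told if $x=\pos(e)$.
The \emph{score} $s_t(x)$ is the sum of the pattern, so $s_t(x)=t-2\ell$ if there are $\ell$ such lies.

A \emph{cost function} is a nondecreasing map $f\colon\{0,1,\dots\}\to\{1,2,\dots\}\cup\{\infty\}$.
It is \emph{achievable} for $n$ if one algorithm finds $e$ within $f(k)$ queries whenever at most $k$ lies are told, for all $k$.
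Equivalently, for all sequences of outcomes and all $k$, every index that is open at time $f(k)$ has more than $k$ lies in its pattern.
Achievability passes to shorter arrays, since queries beyond the end can be answered truthfully for free.

The following observation is from~\cite[Theorem~4]{DK}.

\begin{lemma}\label{lem:norepeat}
Every achievable cost function is achieved by an algorithm that never repeats a query.
\end{lemma}

\begin{proof}
When the algorithm asks for an index $i$ that is no longer open, query a nearest open index $i'$ instead.
If this misses $e$, then $e$ does not lie between $i$ and $i'$.
The outcome is therefore true for $i$ exactly if it is true for $i'$, and we pass it on.
\end{proof}

Without repetitions, $k$ lies are the same as $k$ indices that persistently give wrong outcomes.
All our deterministic bounds thus hold for both parameters $k_{\mathrm{lies}}$ and $k_{\mathrm{faults}}$ of~\cite{DK}.

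\begin{proposition}\label{prop:trivial}
If $1\le q\le2k+1$, then $N(q,k)=q$.
\end{proposition}

\begin{proof}
Scanning gives $N(q,k)\ge q$.
For $n=q+1$, answer $+1$ on the first $\lceil n/2\rceil$ indices and $-1$ on the others.
After $q$ distinct queries one index is open, and its pattern has at most $\lceil n/2\rceil-1\le k$ lies.
\end{proof}

Let $\xi_0,\xi_1,\dots$ be independent uniform signs and $S_t=\xi_0+\dots+\xi_{t-1}$.
Given $q>2k$, we write
\[
d=q-2k,\qquad \delta=d/q,\qquad h=h(q,k),\qquad p=p(q,k)=\Pr[S_q\ge d].
\]
The next lemma is proved in Appendix~\ref{app:binomial}.

\begin{lemma}\label{lem:binomial}
Let $q>2k$.
\begin{enumerate}
\item[(a)] $p(q,k-i)\le(1-\delta)^ip$ for integers $i\ge0$, and $p/2\le p(q+1,k)\le(1-\delta/2)p$.
\item[(b)] $\E(S_q-d+1)_+\le2p/\delta$.
\item[(c)] If $d\le q/2$ and $\lambda\ge1$, then $\E(S_q-d+\lambda h)_+=\Oh_\lambda(hp)$.
\item[(d)] $p=\Theta\bigl(h\binom qk2^{-q}\bigr)$.
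\end{enumerate}
\end{lemma}


\section{Searching with a known number of lies}\label{sec:known}

To succeed with $q$ queries, an algorithm must push the scores of all open indices below $d$.
Balancing weights achieves this for about $1/p$ candidates.
We gain the factor $h^2$ by treating a block of about $h^2$ adjacent indices as one candidate.
The difficulty is that queries inside a block make the scores of its indices drift apart.
However, a block of size $b$ receives at most $b$ queries, and we can place them so that no score exceeds a common value by more than $\Oh(\sqrt b)$.
An error of $\Oh(h)$ in the score changes $p$ only by a constant factor.

\subsection{The algorithm}

Consider a complete binary tree with $2^{\lceil\log n\rceil}$ leaves, the first $n$ of which are the indices.
Leaves have level $0$, so a node of level $j$ covers $2^j$ leaves.
A node is \emph{alive} if it covers an open index.
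Each node $u$ stores a \emph{virtual score} $\hat s_u$, and each inner node stores a number $\mu_u\in[0,1]$.

A \emph{move} consists of an open index $i$ and a number $y\in[-1,1]$.
It assigns a value $v_u\in[-1,1]$ to every alive node.
For the leaves, $v_i=y$ and $v_x=\sgn(x-i)$ for $x\ne i$.
A node with only one alive child takes the value of that child.
A node $u$ with two alive children $u'$ (left) and $u''$ (right) takes the value
\[
v_u=\mu_uv_{u'}+(1-\mu_u)v_{u''}.
\]

The input of the algorithm is a finite set $\mathcal R$ of \emph{requirements} $R=(q,d,j)$, where $q\ge1$ and $0\le j\le\log n$ are integers and $d$ is real.
A requirement is \emph{met} if all open indices have score less than $d$ at all times $t\le q$.
The level $j$ specifies the block size used to meet it.
Let
\[
\Delta_j=2^{j/2}+\sum_{i=1}^j2^{i/2},
\]
so that $\Delta_0=1$ and $\Delta_j\le5\cdot2^{j/2}$. Define
\begin{align*}
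\phi_R(t,s)&=2^{-j/2}\,\E\,(s+S_{q-t}-d+\Delta_j)_+ &&(t\le q),\\
g_R(t,s)&=\tfrac12\bigl(\phi_R(t+1,s+1)-\phi_R(t+1,s-1)\bigr)\ge0 &&(t<q).
\end{align*}
The \emph{price} of $R$ is $\lceil n/2^j\rceil\,\phi_R(0,0)$.
Algorithm~\ref{alg:search} always makes a move that satisfies
\begin{equation}\label{eq:balance}
\sum_{\substack{R=(q,d,j)\in\mathcal R\\ t<q}}\ \ \sum_{\substack{u\text{ alive}\\ \text{of level }j}}g_R(t,\hat s_u)\,v_u=0.
\end{equation}
Such a move exists.
Let $i$ run through the open indices from left to right, and for each of them let $y$ decrease from $1$ to $-1$.
The values then change continuously from all $+1$ to all $-1$, so the left side of~\eqref{eq:balance} vanishes somewhere.

\begin{algorithm}[ht]
\caption{Search with a set $\mathcal R$ of requirements}\label{alg:search}
\DontPrintSemicolon
set all $\hat s_u\leftarrow0$ and all $\mu_u\leftarrow1/2$\;
\For{$t=0,1,2,\dots$}{
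  choose a move $(i,y)$ that satisfies~\eqref{eq:balance}\;
  query $i$; stop on `$=$', and otherwise let $\sigma$ be the outcome\;
  \ForEach{node $u$ that was alive before the query}{
    $\hat s_u\leftarrow\hat s_u+\sigma v_u$\;
    \If{$u$ has level $j\ge1$ and both children $u',u''$ were alive}{
      $\mu_u\leftarrow$ the point of $[0,1]$ closest to $\mu_u+2^{-j/2-2}\sigma(v_{u'}-v_{u''})$\;
    }
  }
}
\end{algorithm}

The virtual score of an open leaf is its true score.
We first compare it with the virtual scores of its ancestors.

\begin{lemma}\label{lem:chain}
If $x$ is open at time $t$ and $u$ is its ancestor of level $j$, then
$s_t(x)\le\hat s_u+\sum_{i=1}^j2^{i/2}$.
\end{lemma}

\begin{proof}
It suffices to show that the virtual score of an alive child exceeds that of its parent $u$ of level $j$ by at most $2^{j/2}$.
The difference changes only in rounds in which both children are alive.
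In such a round put $z=\sigma(v_{u'}-v_{u''})$.
The difference grows by $(\mu^*-\mu_u)z$, where $\mu^*=1$ for the left child and $\mu^*=0$ for the right child.

We have $|z|\le2$, and $z=0$ unless $u$ covers the queried index.
No index is queried twice, so $z\ne0$ in at most $2^j$ rounds.
With $\nu=2^{-j/2-2}$, the updated number $\mu_u'$ satisfies
\[
(\mu_u'-\mu^*)^2\le(\mu_u-\mu^*)^2-2\nu(\mu^*-\mu_u)z+\nu^2z^2.
\]
Summing over the rounds bounds the difference by
$\frac1{2\nu}\bigl(\frac14+4\nu^22^j\bigr)=2^{j/2}$.
\end{proof}

\begin{lemma}\label{lem:potential}
If the prices of the requirements sum to less than $1$, then Algorithm~\ref{alg:search} meets all of them.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the sum of $\phi_R(t,\hat s_u)$ over all $R=(q,d,j)\in\mathcal R$ with $t\le q$ and all alive nodes $u$ of level $j$.
Then $\Phi_0$ is the total price.
The function $\phi_R(t+1,\cdot)$ is convex, and $\phi_R(t,s)$ is the average of $\phi_R(t+1,s\pm1)$.
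Hence
\[
\phi_R(t+1,s+\sigma v)\le\phi_R(t,s)+\sigma v\,g_R(t,s)\qquad\text{for }|v|\le1.
\]
The linear terms cancel by~\eqref{eq:balance}, and all terms that leave the sum are nonnegative.
Thus $\Phi_t\le\Phi_0<1$ for all $t$.

Suppose that $(q,d,j)$ is violated by an open index at time $t\le q$, and let $u$ be its ancestor of level $j$.
Lemma~\ref{lem:chain} gives $\hat s_u-d+\Delta_j\ge2^{j/2}$.
By Jensen's inequality $\phi_R(t,\hat s_u)\ge1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:ub}
There is an absolute constant $c>0$ such that, for all $q>2k$ and $n\le ch^2/p$, one can find $e$ with $q$ queries despite $k$ lies.
\end{theorem}

\begin{proof}
If $n\le q$, scan the array.
Otherwise $n>q\ge h^2$, and we use a single requirement $(q,d,j)$.
If $d>q/2$, take $j=0$.
Then $h<2$, and the price is at most $4np$ by Lemma~\ref{lem:binomial}(b).
If $d\le q/2$, take $j=\lfloor\log h^2\rfloor$.
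By Lemma~\ref{lem:binomial}(c), the price is at most
\begin{equation}\label{eq:price}
\frac{2n}{2^{3j/2}}\,\E(S_q-d+5h)_+=\Oh(np/h^2).
\end{equation}
In both cases the price is below $1$ for small enough $c$.
By Lemma~\ref{lem:potential}, every index that is open at time $q$ has score less than $q-2k$, and hence more than $k$ lies.
\end{proof}

\subsection{The lower bound}

Each query rules out one candidate, which suggests a possible gain of a factor $q$ over the volume bound.
We show that only the last $\Oh(h^2)$ queries contribute significantly.
The adversary fixes the target and the times of the lies in advance.

\begin{theorem}\label{thm:lb}
Let $q>2k$ and $M\ge1$.
There is a distribution of targets and of at most $k$ lies on which every randomized algorithm finds $e$ within $q$ queries with probability at most
\[
\frac1M+\frac{(8M+32)h^2}{np}.
\]
In particular, $N(q,k)\le96h^2/p$.
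\end{theorem}

\begin{proof}
Choose $x=\pos(e)$ uniformly.
Independently, choose uniform signs $\xi_0,\dots,\xi_{q-1}$ conditioned on $S_q\ge d$.
If the query at time $t$ misses $x$, answer truthfully exactly if $\xi_t=1$.
This uses at most $k$ lies.
By averaging, we may assume that the algorithm is deterministic.

Fix $t<q$.
At most $2^t$ pairs $(x,(\xi_0,\dots,\xi_{t-1}))$ lead to finding $e$ with the query at time $t$, because the outcomes determine $x=i_t$ and then the signs.
Each such pair has probability
\begin{equation}\label{eq:pair}
\frac{2^{-t}}{np}\,\Pr[S_q\ge d\mid\xi_0,\dots,\xi_{t-1}],
\end{equation}
where the last factor refers to unconditioned signs.
Bounding that factor by $1$ gives success probability at most $q/(np)$.
This settles the case $h=\sqrt q$.

Now let $h=1/\delta$ and $r_0=\lceil8Mh^2\rceil$, and let $T_r$ be the sum of the last $r$ signs.
Call the sign sequence \emph{regular} if $S_q\le d+2Mh$ and $T_r\ge\delta r/2$ for all $r_0\le r\le q$.
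By Lemma~\ref{lem:binomial}(a), the first condition fails with probability at most $(1-\delta)^{Mh}\le e^{-M}$.
Given $S_q$, the signs are exchangeable, so $T_r/r$ is a martingale as $r$ decreases from $q$ to $r_0$.
Its mean is at least $\delta$, and its final variance is at most $1/r_0$.
By Kolmogorov's maximal inequality, the second condition fails with probability at most $4/(\delta^2r_0)\le1/(2M)$.
The sequence is thus regular with probability at least $1-1/M$.

For a regular sequence and $r=q-t\ge r_0$ we have
\[
S_t\le d+2Mh-\delta r/2\le d-\delta r/4.
\]
By Hoeffding's inequality~\cite{Hoeffding}, the last factor of~\eqref{eq:pair} is then at most $e^{-\delta^2r/32}$.
Summing over $t$, the probability of success with a regular sequence is at most
\[
\frac1{np}\Bigl(8Mh^2+\sum_{r\ge1}e^{-\delta^2r/32}\Bigr)\le\frac{(8M+32)h^2}{np}.
\]
The bound on $N(q,k)$ follows with $M=2$.
\end{proof}

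Since $N(q,k)\ge1$, Theorems~\ref{thm:ub} and~\ref{thm:lb} prove~\eqref{eq:main}.
By Lemma~\ref{lem:binomial}(d) and Stirling's formula, we can also write
\begin{equation}\label{eq:entropy}
N(q,k)=\Theta\bigl(h\sqrt{k+1}\;2^{q(1-H(k/q))}\bigr).
\end{equation}

\begin{corollary}\label{cor:known}
If $k\le C\log n$, then $Q(n,k)=V(n,k)\pm\Oh_C(1)$.
If $k/\log n\to\infty$ and $n/k\to\infty$, then $Q(n,k)=2k+(2+o(1))\sqrt{k\ln(n/k)}$.
\end{corollary}

\begin{proof}
Let $k\le C\log n$, where we may assume that $n$ is large.
Both $q=V(n,k)$ and $q=Q(n,k)$ exceed $2k$ and satisfy $np\le96q$.
Since $p\ge2^{-d}p(2k,k)\ge2^{-d-1}$, both have $d\ge\frac12\log n$, and so $\delta\ge1/(4C+1)$.
From these values of $q$ onwards, $h=\Oh_C(1)$, and $p$ decreases geometrically in $q$ by Lemma~\ref{lem:binomial}(a).
The first statement now follows from Theorems~\ref{thm:ub} and~\ref{thm:lb}.
For later use we record that
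\begin{equation}\label{eq:record}
Q(n,k)\ge2k+\tfrac12\log n\qquad\text{and}\qquad np(Q(n,k),k)=\Theta_C(1).
\end{equation}
The lower bound in the second part holds because $Q(n,k)-1$ queries do not suffice and one more query at most halves $p$.

If $d=o(k)$ and $d/\sqrt k\to\infty$, then~\eqref{eq:entropy} gives $\ln(N(2k+d,k)/k)=(1+o(1))d^2/(4k)$.
Applying this with $d=\lceil(2\pm\varepsilon)\sqrt{k\ln(n/k)}\rceil$ proves the second statement.
\end{proof}


\section{Searching with an unknown number of lies}\label{sec:oblivious}

For a cost function $f$, let $P(f)=\sum_kp(f(k),k)$, where $p(\infty,k)=0$.
We call $f$ \emph{$\varepsilon$-steep} if $f(k)\ge(2+\varepsilon)k$ for all $k$.
In that case every pair $(f(k),k)$ has $\delta\ge\delta_0:=\varepsilon/(2+\varepsilon)$.

\subsection{Upper bounds}

Algorithm~\ref{alg:search} can meet many requirements at once.
It never repeats a query, so values $f(k)\ge n$ need no requirement.

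\begin{theorem}\label{thm:kraftub}
Let $f$ be $\varepsilon$-steep.
If $nP(f)<\delta_0/2$, then $f$ is achievable for $n$.
If $nP(f)\le C$, then $f+\Oh_{\varepsilon,C}(1)$ is achievable for $n$.
\end{theorem}

\begin{proof}
Use the requirements $(f(k),f(k)-2k,0)$ for all $k$ with $f(k)<n$.
By Lemma~\ref{lem:binomial}(b), their total price is at most $2nP(f)/\delta_0$, so Lemma~\ref{lem:potential} gives the first statement.
The second follows because $P(f+1)\le(1-\delta_0/2)P(f)$ by Lemma~\ref{lem:binomial}(a).
\end{proof}

Using blocks, a single algorithm comes close to the optimum for every $k$, with no steepness assumption.

\begin{theorem}\label{thm:universal}
There is an absolute constant $C$ such that, for all $n\ge2$, one can find $e$ obliviously with $Q(\lceil Cn\log^2n\rceil,k)$ queries.
\end{theorem}

\begin{proof}
Let $n'=\lceil Cn\log^2n\rceil$.
We may assume that $n$ is large, since $Q(n',k)\ge\log n'\ge n$ for bounded $n$ and large $C$.
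Consider any $k$ with $q:=Q(n',k)<n$.
Then $q>2k$ by Proposition~\ref{prop:trivial}, and $p/h^2\le96/n'$ by Theorem~\ref{thm:lb}.
We assign to $k$ a requirement $(q,d',j)$ with $d'\le d$.

If $d\le64\log n$, take $d'=d$ and choose $j$ as in the proof of Theorem~\ref{thm:ub}.
The price is $\Oh(n/n')$.
Otherwise let $d'$ be the largest power of $1+1/\log n$ that is at most $d$, so that $d-d'\le d/\log n$.
There are two cases.
\begin{itemize}
\item If $d^2\le32q\log n$, then $d\le q/2$ and $d-d'\le32h$.
With $j=\lfloor\log h^2\rfloor$, the calculation~\eqref{eq:price} with $37h$ in place of $5h$ gives price $\Oh(n/n')$.
\item If $d^2>32q\log n$, take $j=0$.
Since $d'-1\ge d/2$, the price is at most $nq\Pr[S_q\ge d/2]\le n^2e^{-d^2/(8q)}\le n^{-2}$.
\end{itemize}
Only $\Oh(\log^2n)$ values of $d'$ occur.
For each of them we keep one requirement with the largest $q$, which implies the others.
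The total price is $\Oh(1/C)+\Oh(n^{-2}\log^2n)<1$, and Lemma~\ref{lem:potential} applies.
\end{proof}

\subsection{The lower bound}

We now prove the converse of Theorem~\ref{thm:kraftub}.
Counting as in Theorem~\ref{thm:lb} is not enough, because an algorithm might rule out critical candidates for different values of $k$ at different times.
The order of the array prevents this.

Let $L_t$ be the number of $-1$'s among $\xi_0,\dots,\xi_{t-1}$.
Let $F_k$ be the event that $f(k)$ is finite and $L_{f(k)}\le k$, and let $\pi(f)=\Pr[\bigcup_kF_k]$.
Clearly $\pi(f)\le P(f)$.
The reverse estimate is proved in Appendix~\ref{app:union}.

\begin{lemma}\label{lem:union}
If $f$ is $\varepsilon$-steep, then $P(f)=\Oh_\varepsilon(\pi(f))$.
\end{lemma}

In the following proof we give the indices weights of total size about $nP(f)$ and answer at random.
A correct algorithm has to remove all this weight by querying.
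We show that it removes little.
Queries far from the weighted median are rare while the total weight remains large.
A query near the median either falls into a heavy interval of indices with equal weights, or it lies close to an old query, and old queries drift away from the median at a geometric rate.

\begin{theorem}\label{thm:kraftlb}
If an $\varepsilon$-steep cost function $f$ is achievable for $n$, then $nP(f)=\Oh_\varepsilon(1)$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $\varepsilon$.
By monotone convergence, we may assume that $f(k)$ is finite for only finitely many $k$, and for at least one.
Fix an algorithm that achieves $f$ without repetitions.
Answer its queries by independent uniform signs, and let it continue until no index is open.

\medskip\noindent\emph{Weights.}
Fix $\Gamma>1$ with $\Gamma^2(1-\delta_0)<1$.
For a sign sequence $\xi$, let
\[
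J=\max_{k:\,f(k)<\infty}\bigl(k-L_{f(k)}\bigr)
\qquad\text{and}\qquad
Y=\Gamma^J\,\one[J\ge0].
\]
Lemma~\ref{lem:binomial}(a) gives $\Pr[J\ge i]\le(1-\delta_0)^iP(f)$ for $i\ge0$.
Together with Lemma~\ref{lem:union}, this yields
\begin{equation}\label{eq:moments}
\E[Y^2]=\Oh(P(f))\qquad\text{and}\qquad\E[Y]\ge\pi(f)=\Omega(P(f)).
\end{equation}
The \emph{weight} $w_t(x)$ of an open index $x$ is the expectation of $Y$ given that $\xi_0,\dots,\xi_{t-1}$ is the pattern of $x$.
Let $W_t$ be the total weight of the open indices, and let $W_t^{<y}$ and $W_t^{>y}$ be its parts to the left and right of an index $y$.
We have $W_0=n\E[Y]$, so it suffices to show $W_0=\Oh(1)$.

Since the algorithm is correct, the pattern of an index that is open at time $t$ satisfies none of the events $F_k$ with $f(k)\le t$.
This has two consequences.
First, $W_t=0$ for all large $t$.
Second, in any continuation of the pattern with $\xi_t=-1$ and $Y>0$, changing $\xi_t$ to $+1$ multiplies $Y$ by at least $\Gamma$.
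Appending $\pm1$ to the pattern therefore multiplies the weight by $1\pm\eta'$ for some $\eta'\in[\eta,1]$, where $\eta=(\Gamma-1)/(\Gamma+1)$.
In particular, a weight at most doubles in one step.

Let $\kappa=\frac12(\sqrt{1+\eta}+\sqrt{1-\eta})<1$.
Consider a set of open indices with total weight $w$ at time $t$, and let $w'$ be the weight of its open indices at time $t+1$.
Given the past,
\begin{equation}\label{eq:sqrt}
\E\sqrt{w'}\le\sqrt w,
\qquad\text{and}\qquad
\E\sqrt{w'}\le\kappa\sqrt w\ \text{ if the set lies on one side of }i_t.
\end{equation}
The first bound is Jensen's inequality.
For the second, all patterns in the set receive the same sign, so $w'=(1\pm\eta')w$ for some $\eta'\in[\eta,1]$.

We fix constants $\gamma>0$, $a\in(0,1]$, and an integer $m\ge1$ such that
\begin{equation}\label{eq:constants}
\sqrt\gamma=\frac{1-\kappa}2,\qquad 2^a\sqrt\kappa<1,\qquad
\sqrt{2/\gamma}\,\sum_{i>m}(2^a\sqrt\kappa)^i\le\frac12.
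\end{equation}
Let $U_t$ be the sum of $w_t(x)^{1+a}$ over the open indices $x$.

\begin{claim}\label{cl:moment}
There is a constant $C_1$ with $\sum_t\E[U_t]\le C_1W_0$.
\end{claim}

\begin{proof}
Fix $x$, and continue its pattern with fresh uniform signs from the step in which it is queried.
This gives independent uniform signs.
The conditional expectations $Y_t$ of $Y$ given the first $t$ of them form a martingale, and $Y_t=w_t(x)$ while $x$ is open.
By strict convexity there is a constant $c>0$ with
\[
\E[Y_{t+1}^{1+a}]-\E[Y_t^{1+a}]\ge c\,\E\bigl[Y_t^{1+a}\,\one[x\text{ open at time }t]\bigr].
\]
Sum over $t$ and $x$, and use $\E[Y^{1+a}]\le\E[Y^2]=\Oh(\E[Y])$, which follows from~\eqref{eq:moments}.
\end{proof}

\noindent\emph{The removed weight.}
Let $r_t=w_t(i_t)$, and let $\tau$ be the first time with $W_\tau<W_0/2$.
This stopping time is bounded.
Each step decreases $W_t$ by $r_t$ in conditional expectation, so
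\begin{equation}\label{eq:removed}
\E\sum_{t<\tau}r_t=W_0-\E[W_\tau]\ge W_0/2.
\end{equation}
Choose $\Lambda$ with $\Lambda^a=4C_1$, and put $\rho_t=\min\{r_t,\Lambda\}^a$.
Let $Z_t=\rho_t\sqrt{W_t}$ for $t<\tau$ and $Z_t=0$ otherwise.
The sum $X=\sum_t\E[Z_t]$ is finite.

\begin{claim}\label{cl:main}
$X=\Oh(\sqrt{W_0})$.
\end{claim}

\begin{proof}
Call a time $t<\tau$ \emph{central} if $W_t^{<i_t}$ and $W_t^{>i_t}$ are both at least $\gamma W_t$.
For a central time $t\ge m$, let $G$ be the maximal interval that contains $i_t$ and consists of indices open at time $t-m$.
All indices of $G$ have the same pattern at time $t-m$.
We call $G$ \emph{heavy} if its open indices have total weight at least $\gamma W_t/2$ at time $t$.
We bound the contributions of four kinds of times to $X$.

\emph{Times $t<m$.}
By~\eqref{eq:sqrt}, they contribute at most $m\Lambda^a\sqrt{W_0}$.

\emph{Times that are not central.}
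Applying~\eqref{eq:sqrt} to the two sides of $i_t$ shows that, given the past,
\[
\E\sqrt{W_{t+1}}\le(\sqrt\gamma+\kappa)\sqrt{W_t}=(1-\sqrt\gamma)\sqrt{W_t}.
\]
At all other times $\sqrt{W_t}$ does not increase in expectation.
By telescoping, the contribution is at most $\Lambda^a\sqrt{W_0/\gamma}$.

\emph{Central times with $G$ heavy.}
Let $w=w_{t-m}(i_t)$.
Since weights at most double in each step, $r_t\le2^mw$ and $\gamma W_t/2\le2^m|G|w$.
Using $W_t\ge W_0/2$, we get
\[
Z_t\le(2^mw)^a\cdot\frac{2^{m+1}|G|w}{\gamma\sqrt{W_t}}=\Oh\bigl(U_{t-m}/\sqrt{W_0}\bigr).
\]
By Claim~\ref{cl:moment}, these times contribute $\Oh(\sqrt{W_0})$.

\emph{Central times with $G$ not heavy.}
There is positive weight to the left of $G$.
Hence $G$ has a left neighbor, which is a query $i_u$ with $u<t-m$.
Both $W_t^{<i_u}$ and $W_t^{>i_u}$ are at least $\gamma W_t/2$.
At time $u$, all indices from $i_u$ to $i_t$ were open and had the same pattern.
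Therefore $r_t\le2^{t-u}r_u$, and
\begin{equation}\label{eq:chainback}
Z_t\le\sqrt{2/\gamma}\sum_{u<t-m}2^{a(t-u)}\,\one[u<\tau]\,\rho_u\,\bigl(W_t^{<i_u}W_t^{>i_u}\bigr)^{1/4}.
\end{equation}
Fix $u$ and condition on the first $u$ outcomes.
In each step from time $u$ on, one of the two sides of $i_u$ lies entirely on one side of the current query.
By~\eqref{eq:sqrt} and the Cauchy--Schwarz inequality, each step multiplies the expectation of $(W^{<i_u}W^{>i_u})^{1/4}$ by at most $\sqrt\kappa$.
At time $u$ this quantity is at most $\sqrt{W_u}$.
The term for $u$ in~\eqref{eq:chainback} thus has expectation at most $(2^a\sqrt\kappa)^{t-u}\,\E[Z_u]$.
By~\eqref{eq:constants}, these times contribute at most $X/2$.

Altogether $X\le\Oh(\sqrt{W_0})+X/2$, which proves the claim.
\end{proof}

Distinguishing whether $r_t$ exceeds $\Lambda$ shows that $r_t\le\Lambda^{-a}U_t+\Lambda^{1-a}\rho_t$.
For $t<\tau$ we also have $\rho_t\le Z_t\sqrt{2/W_0}$.
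Now~\eqref{eq:removed} and the two claims give
\[
\frac{W_0}2\le\frac{W_0}4+\Lambda^{1-a}X\sqrt{2/W_0}=\frac{W_0}4+\Oh(1).
\]
Hence $W_0=\Oh(1)$, as required.
\end{proof}

\subsection{Consequences}

We first return to linear bounds.
The bound of Disser and Kratsch has slope $\beta=2c+2$ and coefficient $1+1/c$ in front of $\log n$.
The optimal coefficient is $1/\log\theta=1+\Theta(4^{-c})$.

\begin{corollary}\label{cor:linear}
Fix a real $\beta\ge2$, and consider the least $\alpha\ge1$ such that $e$ can be found obliviously with $\alpha+\beta k$ queries.
If $\beta>2$, then $\alpha=\log_\theta n\pm\Oh_\beta(1)$, where $\theta\in(1,2)$ solves $\theta+\theta^{1-\beta}=2$.
If $\beta=2$, then $\alpha=\Theta(\sqrt n)$.
\end{corollary}

\begin{proof}
Let $\beta>2$ and $f(k)=\lfloor\alpha+\beta k\rfloor$.
Some $F_k$ occurs exactly if $t-\beta L_t>\alpha-1$ for some $t$.
The martingale $\theta^{t-\beta L_t}$ starts at $1$ and tends to $0$ almost surely.
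At the first such $t$, its value lies in $(\theta^{\alpha-1},\theta^\alpha]$.
Optional stopping gives $\pi(f)=\Theta(\theta^{-\alpha})$.
Now apply Lemma~\ref{lem:union} and Theorems~\ref{thm:kraftub} and~\ref{thm:kraftlb}.

Let $\beta=2$.
Since $(y-\sqrt n)_+\le y^2/(4\sqrt n)$, the requirement $(n,6\sqrt n,\lfloor\log n\rfloor)$ has price at most $2\sqrt{2/n}\cdot\sqrt n/4<1$.
Thus $\alpha\le\lceil6\sqrt n\rceil$.
Conversely, let $k=\lfloor n/C\rfloor$ and $q=2k+\lceil\sqrt k\rceil$, with $n$ large.
Then $p(q,k)=\Omega(1)$, so $N(q,k)=\Oh(k)$ by Theorem~\ref{thm:lb}.
This is less than $n$ for a large constant $C$, and hence $\alpha>\sqrt k$.
\end{proof}

The case $\beta=2$ shows that steepness cannot be dropped from Theorem~\ref{thm:kraftlb}.
The function $f(k)=2k+\lceil6\sqrt n\rceil$ is achievable, although $p(f(k),k)=\Omega(1)$ for $k=\lfloor n/4\rfloor$.

Finally, we quantify the cost of not knowing $k$.

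\begin{corollary}\label{cor:price}
Let $1\le K\le C\log n$, and let $b$ be the least integer such that one algorithm finds $e$ within $Q(n,k)+b$ queries for all $k\le K$.
Then $\log K-\Oh_C(1)\le b\le\Oh_C(\log2K)$.
If $K\le\log n/\log\log n$, then $b=\log K\pm\Oh(1)$.
\end{corollary}

\begin{proof}
We may assume that $n$ is large.
For $b\ge0$, let $f(k)=Q(n,k)+b$ for $k\le K$ and $f(k)=\infty$ otherwise.
By~\eqref{eq:record}, all pairs $(Q(n,k),k)$ with $k\le K$ have $\delta\ge\delta_1:=\max\{1/(4C+1),\,1-4K/\log n\}$.
So $f$ is $\varepsilon$-steep for an $\varepsilon$ that depends only on $C$.
By~\eqref{eq:record} and Lemma~\ref{lem:binomial}(a),
\[
\Omega_C\bigl(K2^{-b}\bigr)\le nP(f)\le\Oh_C\bigl(K(1-\delta_1/2)^b\bigr).
\]
Theorems~\ref{thm:kraftub} and~\ref{thm:kraftlb} give the first statement.
If $K\le\log n/\log\log n$, then $1-\delta_1/2\le\frac12(1+4/\log\log n)$, and the right side is $\Oh(1)$ for $b=\lceil\log K\rceil$.
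\end{proof}

Similarly, let $f(k)=Q(n',k)$ for $k\le\log n'$ and $f(k)=\infty$ otherwise.
By~\eqref{eq:record} we have $P(f)=\Omega(\log n'/n')$, so $f$ is achievable only for $n=\Oh(n'/\log n')$.
The factor $\log^2n$ in Theorem~\ref{thm:universal} therefore cannot be replaced by $o(\log n)$.


\section{Conclusion}

We determined, up to a constant factor and for all parameters, how large an array can be searched with $q$ queries in the presence of $k$ lies or faults.
For oblivious search, a Kraft-type inequality describes all achievable bounds $f(k)\ge(2+\varepsilon)k$ up to an additive constant.
Through the reductions of Disser and Kratsch~\cite{DK}, the upper bounds also apply to arrays that are few replacements, moves, or swaps away from sorted order, provided that $e$ is in its correct position.
We do not claim that they are tight there.

It remains open to determine $Q(n,k)$ up to an additive constant for $k\gg\log n$, which would require much more than the order of magnitude of $N(q,k)$.
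It is also open whether the factor $\log^2n$ in Theorem~\ref{thm:universal} can be lowered to $\log n$.
Finally, our bound for randomized algorithms concerns lies only.
Faulty indices that are fixed before the search begins may be easier to avoid with random queries.


\appendix

\section{Estimates for binomial tails}

\subsection{A single tail}\label{app:binomial}

\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
Let $b_i=2^{-q}\binom qi$, so that $b_{i-1}/b_i=i/(q-i+1)$.

For $1\le i\le k$ this ratio is at most $k/(q-k)\le1-\delta$, which gives the first part of~(a).
The second part follows from $p(q+1,k)=\frac12(p(q,k)+p(q,k-1))$.
For~(b), we use~(a) to get
\[
\E(S_q-d+1)_+=p+2\sum_{i\ge1}p(q,k-i)\le\Bigl(1+\frac{2(1-\delta)}\delta\Bigr)p\le\frac{2p}\delta.
\]

If $d>q/2$, then $1\le h<2$ and $b_k\le p\le2b_k$, so~(d) holds.
Now let $d\le q/2$, so that $q/4\le k<q/2$.
Both (c) and (d) are trivial for bounded $q$, so assume $\lambda\sqrt q\le q/8$.
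For $|i-k|\le\lambda h$ we then have $q/8\le i\le5q/8$.
The ratio $b_{i-1}/b_i$ is thus at least $1/8$, and it differs from $1$ by $\Oh((d+\lambda h)/q)=\Oh_\lambda(1/h)$.
Hence $b_i=\Theta_\lambda(b_k)$ for $|i-k|\le\lambda h$.
For $1\le i\le k-h$ we have
\[
\frac{b_{i-1}}{b_i}\le1-\frac{q-2i}q\le1-\frac{d+2h}q\le1-\frac1h.
\]
Summing these bounds with $\lambda=1$ gives $p=\Theta(hb_k)$, which is~(d).
For general $\lambda$ they give
\[
\E(S_q-d+\lambda h)_+=\sum_i\bigl(2(k-i)+\lambda h\bigr)_+\,b_i=\Oh_\lambda(h^2b_k)=\Oh_\lambda(hp),
\]
which is~(c).
\end{proof}

\subsection{Unions of tails}\label{app:union}

\begin{proof}[Proof of Lemma~\ref{lem:union}]
We may assume that $f(k)$ is finite for only finitely many $k$.
Write $p_k=\Pr[F_k]$.
We show that, for some $c>0$ depending only on $\varepsilon$ and all $j\ge1$,
\begin{equation}\label{eq:corr}
\Pr[F_k\cap F_{k+j}]\le2e^{-cj}(p_k+p_{k+j}).
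\end{equation}
The number $Z$ of events $F_k$ that occur then satisfies $\E[Z^2]=\Oh_\varepsilon(P(f))$.
By the Cauchy--Schwarz inequality, $\pi(f)\ge P(f)^2/\E[Z^2]=\Omega_\varepsilon(P(f))$.

To prove~\eqref{eq:corr}, we may assume $f(k+j)<\infty$.
Let $D=f(k+j)-f(k)$ and $L'=L_{f(k+j)}-L_{f(k)}$.
By Lemma~\ref{lem:binomial}(a), the events
\[
L_{f(k)}<k-\delta_0j/8\qquad\text{and}\qquad L_{f(k+j)}<k+j-\delta_0j/8
\]
have probability at most $e^{-cj}p_k$ and $e^{-cj}p_{k+j}$, respectively.
Outside of them, $F_k\cap F_{k+j}$ implies $|L'-j|\le\delta_0j/8$.

If $D\ge(2+\delta_0)j$, then $L'$ is independent of $F_k$ and binomial with mean at least $(1+\delta_0/2)j$.
By Hoeffding's inequality, $F_k$ and $L'\le(1+\delta_0/8)j$ occur together with probability at most $e^{-cj}p_k$.

If $D<(2+\delta_0)j$, condition on any value of $L_{f(k+j)}$ that is at most $k+j$.
Steepness gives $k+j\le\frac12(1-\delta_0)f(k+j)$.
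So $L'$ is hypergeometric, with at most $3j$ draws and mean at most $\frac12(1-\delta_0)D\le(1-\delta_0/2)j$.
Hoeffding's inequality also holds for sampling without replacement~\cite{Hoeffding}.
It shows that $F_{k+j}$ and $L'\ge(1-\delta_0/8)j$ occur together with probability at most $e^{-cj}p_{k+j}$.
This proves~\eqref{eq:corr}.
\end{proof}

\end{document}
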